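\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
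\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Del Pezzo conic bundles with prescribed singular fibers]{Existence of minimal del Pezzo surfaces with conic bundles and prescribed singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite field, we determine which sets of points of $\PP^1$ occur below the singular fibers of a minimal del Pezzo surface of degree 1 with a conic bundle. Every set allowed by reciprocity occurs, with exactly three exceptions up to a change of coordinate. This follows from an exact formula for the weighted number of del Pezzo surfaces in each birational class. We also treat higher degrees and infinite fields. As a result, a geometrically rational surface with $K^2>0$ over any field is birational to a del Pezzo surface, unless it belongs to one of six explicit birational classes over $\F_2$, $\F_3$ and $\F_4$.
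\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All surfaces in this paper are smooth, projective and geometrically integral. A surface $X$ is a del Pezzo surface if $-K_X$ is ample, and a weak del Pezzo surface if $-K_X$ is nef and big. Its degree is $K_X^2$. By a theorem of Iskovskikh, a minimal geometrically rational surface is a del Pezzo surface or a standard conic bundle. We are interested in the overlap of these two families.

Let $f\colon X\to\PP^1$ be a relatively minimal standard conic bundle over $\F_q$. Its \term{discriminant} is the reduced divisor $\Delta$ of points below the singular fibers, and $K_X^2=8-\deg\Delta$. We call a nonzero reduced effective divisor $\Delta$ on $\PP^1_{\F_q}$ \term{admissible} if the number $s$ of its closed points is even. A \term{model} of $\Delta$ is a relatively minimal standard conic bundle with discriminant $\Delta$, taken up to isomorphism over $\PP^1$. A nonzero reduced divisor has a model if and only if it is admissible \cite[Theorem 2.11]{Ryb}, and all its models are birational to each other.

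The degrees of the closed points of $\Delta$ form a partition, which we call its \term{shape}. In degree 7 there are seven admissible shapes. By \cite[\S3.3]{Tri} they correspond, as in Table \ref{tab:deg1}, to the types 1 to 7 of del Pezzo surfaces of degree 1. Here the type is the conjugacy class of Frobenius in $W(E_8)$, and the types 1 to 7 are those of the minimal surfaces with a conic bundle. The inverse Galois problem for such a type asks whether \emph{some} divisor of the given shape has a del Pezzo model. We study the following finer problem.

\medskip
\noindent\textbf{The existence problem with prescribed singular fibers.} \textit{Let $\Delta$ be an admissible divisor of degree at most $7$ on $\PP^1_{\F_q}$. Does $\Delta$ have a model which is a del Pezzo surface, and how many such models does it have?}

\subsection{Existing literature}
The inverse Galois problem over finite fields was completed in degree at least 2 by Loughran and Trepalin \cite{LT}. In degree 1, building on \cite{BFL}, Trip \cite[Theorem 1.1]{Tri} solved it for the types 1, 2, 6 and 7, and proved existence of the types 3, 4 and 5 for $q\ge4$, $q\ge 7$ and $q\ge4$ respectively. Karras \cite{Kar1,Kar2} has since treated all 112 types, partly by computer. These results produce one surface of each type, whereas each of the types 1 to 7 accounts for on the order of $q^4$ birational classes of conic bundles.

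Some of the known constructions preserve the discriminant. In degree 4 this is the case for those of Rybakov \cite{Ryb} and Trepalin \cite[\S2]{Tre}. In degree 2, Trepalin \cite[\S2]{Tre} reaches a del Pezzo model by elementary transformations outside a few cases with $q\le4$. In degree 1, the construction of \cite[Section 4]{Tri} does so for $q\ge23,9,4,13,4,2,2$ for the types $1,\dots,7$. Koll\'ar and Mella \cite[\S3]{KM} note, as a consequence of their unirationality theorem in characteristic $\neq2$, that a minimal conic bundle of degree 1 is birational to a weak del Pezzo surface whose anticanonical base point lies on a smooth fiber. Together with Proposition \ref{prop:criterion} below, their remark gives another route to the existence statement of Theorem \ref{thm:main} for odd $q$. We do not use it.

\subsection{Our contribution}
Our first result settles the existence question in degree 1, for all $q$ and all $\Delta$.

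\begin{theorem}\label{thm:main}
Let $\Delta$ be an admissible divisor of degree $7$ on $\PP^1_{\F_q}$. There is a minimal del Pezzo surface of degree $1$ over $\F_q$ with a conic bundle of discriminant $\Delta$ if and only if none of the following holds:
\begin{enumerate}
\item $q=2$ and $\Delta$ is of type $2$;
\item $q=2$ and $\Delta$ is of type $4$;
\item $q=4$ and $\Delta$ is of type $1$.
\end{enumerate}
In all cases, $\Delta$ has a model which is a weak del Pezzo surface.
\end{theorem}

\begin{corollary}\label{cor:types}
\begin{enumerate}
\item Del Pezzo surfaces of degree $1$ of type $1$ exist over $\F_q$ exactly for $q\ge5$, those of types $2,3,4$ exactly for $q\ge3$, and those of types $5,6,7$ for every $q$.
\item Minimal standard conic bundles of degree $1$ which are weak del Pezzo surfaces exist exactly for $q\ge4$ in type $1$, exactly for $q\ge3$ in type $3$, and for every $q$ in the other five types.
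\end{enumerate}
\end{corollary}

Part (2) completes \cite[Theorem 1.2]{Tri}. Part (1) lies within the scope of \cite{Tri,Kar1,Kar2}, but one case deserves attention. Type 3 is the class numbered 66 in \cite{Kar2}, and \cite[Theorem C]{Kar2} lists it only for $q\ge4$. It also occurs over $\F_3$. Example \ref{ex:F3} gives an equation which can be checked independently of the rest of the paper.

Theorem \ref{thm:main} comes from an exact count. Put
\[
N(\Delta)=2^{s-1}\sum_{X}\frac1{\#\Aut(X/\PP^1)},
\]
where $X$ runs over the del Pezzo models of $\Delta$. For a reduced effective divisor $\delta$ with $n$ closed points, put $\mu(\delta)=(-1)^n$. We also write $\delta$ for a binary form defining it. If $\delta$ has positive even degree and $x\in\PP^1(\F_q)$ is not in $\delta$, put
\begin{equation}\label{eq:b}
b(\delta,x)=\begin{cases}
\sum_{y\in\PP^1(\F_q)}\chi\bigl(\delta(x)\delta(y)\bigr)&\text{if $q$ is odd},\\
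q&\text{if $q$ is even and $\tau_x(\delta)=0$},\\
0&\text{if $q$ is even and $\tau_x(\delta)\ne0$}.
\end{cases}
\end{equation}
Here $\chi$ is the quadratic character of $\F_q$, and $\tau_x(\delta)$ is the sum of the values, at the geometric points of $\delta$, of a coordinate $t_x$ with its pole at $x$. The number $b(\delta,x)$ does not depend on the choices.

\begin{theorem}\label{thm:count}
Let $\Delta$ be admissible of degree $7$, and let $P(q)$ be as in Table \ref{tab:deg1}. Then
\begin{equation}\label{eq:count}
N(\Delta)=P(q)+\sum_{p\in\Delta(\F_q)}\Bigl(q\,b(\Delta-p,p)+\sum_{\substack{\delta\le\Delta-p\\ \deg\delta=4}}\mu(\delta)\,b(\delta,p)\Bigr).
\end{equation}
Let $H\subset\PGL_2(\F_q)$ be the stabilizer of $\Delta$. If $Y$ runs over the isomorphism classes of del Pezzo surfaces birational to a model of $\Delta$, then $\sum_Y1/\#\Aut(Y)=N(\Delta)/(2^s\,\#H)$.
\end{theorem}

\begin{table}[ht]
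\centering
\begin{tabular}{|c|c|l||l|r|}
\hline
Type&Shape&$P(q)$&$M(\Delta)$&$c_4$\\\hline
1&$1^5\cdot2$&$q^4-4q^3+5q$&$(q-1)^4$&$-5$\\
2&$1^2\cdot2\cdot3$&$q^4-q^3-3q^2-q$&$(q-1)(q^3-1)$&$1$\\
3&$1\cdot2^3$&$q^4-4q^2-3q$&$(q^2-1)^2$&$3$\\
4&$1^3\cdot4$&$q^4-2q^3-2q^2+q$&$(q-1)^2(q^2+1)$&$-1$\\
5&$1\cdot6$&$q^4-q^2$&$q^4+q^2+1$&$0$\\
6&$2\cdot5$&$q^4+q^3$&$q^4+q^3+q^2+q+1$&$0$\\
7&$3\cdot4$&$q^4+q^3+q^2+q$&$(q^2+q+1)(q^2+1)$&$-1$\\\hline
\end{tabular}
\medskip
\caption{Admissible divisors of degree 7. The last two columns are defined in \eqref{eq:M} and \S\ref{sec:sums}.}\label{tab:deg1}
\end{table}

We prove similar formulas in higher degree, and we show that there are no exceptions over infinite fields. This gives a statement with no hypothesis on the field.

\begin{theorem}\label{thm:six}
Let $X$ be a geometrically rational surface over a field $k$ with $K_X^2\ge1$. Then $X$ is birational over $k$ to a weak del Pezzo surface. It is birational over $k$ to a del Pezzo surface if and only if it is not birational to a model of one of the six divisors in Table \ref{tab:six}. These six divisors define distinct birational classes.
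\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|l|}
\hline
&$k$&$K_X^2$&Shape&$g(t)$\\\hline
(a)&$\F_3$&4&$1^4$&$t^3-t$\\
(b)&$\F_2$&2&$1^3\cdot3$&$(t^2+t)(t^3+t+1)$\\
(c)&$\F_3$&2&$1^2\cdot2^2$&$t(t^4+1)$\\
(d)&$\F_2$&1&$1^2\cdot2\cdot3$&$t(t^2+t+1)(t^3+t+1)$\\
(e)&$\F_2$&1&$1^3\cdot4$&$(t^2+t)(t^4+t+1)$\\
(f)&$\F_4$&1&$1^5\cdot2$&$(t^4+t)(t^2+t+\omega)$, where $\omega\notin\F_2$\\\hline
\end{tabular}
\medskip
\caption{The exceptional divisors $\Delta=\infty+\{g(t)=0\}$.}\label{tab:six}
\end{table}

The absence of del Pezzo models in rows (a), (b), (d) and (f) agrees with the non-existence results for types in \cite{Tre,BFL,Tri}. Row (c) cannot be seen at the level of types, because another divisor of the same shape over $\F_3$ has a del Pezzo model.

\subsection{Methods in relation to the literature}
The arguments of \cite{Tre,Tri} improve a model one elementary transformation at a time, which requires a suitable rational point on a smooth fiber. Over finite fields we instead count all models at once. Models correspond to maximal orders in a quaternion algebra over $\F_q(t)$, a dictionary which goes back to Artin and Mumford \cite{AM}; see also \cite{CI}. Eichler's mass formula gives their weighted number. We show that in degree 1 a model fails to be del Pezzo precisely when its order contains one of an explicit set of quadratic orders. These models are then counted by Eichler's method of optimal embeddings \cite{Eic}. Related computations of class numbers over function fields appear in \cite{Gek,MM}.

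Our analysis of $(-2)$-curves follows \cite[Proposition 2.3]{Tre} and \cite[Proposition 4.6]{Tri}. The division of models of degree 1 into three kinds is that of \cite[\S3]{KM}. No computer calculation is used.

\subsection{Organization of the paper}
Section \ref{sec:background} collects the results that we quote. In Section \ref{sec:class} we characterize the del Pezzo models of a divisor, and in Section \ref{sec:count} we count them, which proves Theorem \ref{thm:count}. In Section \ref{sec:exist} we decide when the count is zero and prove Theorem \ref{thm:main}. Section \ref{sec:infinite} treats infinite fields and finishes the proof of Theorem \ref{thm:six}.

\section{Background}\label{sec:background}

\subsection{Conic bundles}
A \term{standard conic bundle} is a morphism $f\colon X\to B$ from a surface to a smooth curve of genus 0, each of whose geometric fibers is a smooth conic or a pair of $(-1)$-curves meeting transversally in one point. If there are $r$ singular geometric fibers, then $K_X^2=8-r$. We say that $f$ is \term{relatively minimal} if its fibers over closed points are irreducible. Over a finite field we have $B\cong\PP^1$. We write $F$ for the class of a fiber.

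\begin{theorem}[{\cite[Theorems 1, 4, 5]{Isk80}}]\label{thm:isk}
A minimal geometrically rational surface over a field is a del Pezzo surface of Picard rank $1$ or a relatively minimal standard conic bundle. A relatively minimal standard conic bundle of degree $1$ is a minimal surface, and if it is del Pezzo, then it has exactly two conic bundle structures.
\end{theorem}

In the rest of this section and in Sections \ref{sec:class} to \ref{sec:exist}, $\Delta$ is an admissible divisor on $\PP^1_{\F_q}$ of degree $r\le7$ with $s$ closed points. Every model $X$ of $\Delta$ satisfies $\Pic(X)=\Z K_X\oplus\Z F$ \cite[Lemma 3.5]{Tri}. In particular it has no section.

\subsection{Quaternion algebras}\label{sec:quat}
We refer to \cite{Voi} for the following facts. Write $\K=\F_q(t)$ and $\OO=\OO_{\PP^1}$. A subscript $v$ denotes completion at a closed point $v$. There is a unique quaternion division algebra $D$ over $\K$ ramified exactly at $\Delta$. Let $D^0\subset D$ be the space of elements of reduced trace zero, and let $C\subset\PP(D^0)$ be the conic $\nrd=0$. Its automorphism group is $G=D^\times/\K^\times$.

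The generic fiber of any model of $\Delta$ is isomorphic to $C$. Indeed, it has a $\K_v$-point for $v\notin\Delta$ by Hensel's lemma. It has none for $v\in\Delta$, because the model is regular and the only rational point of the fiber over $v$ is its node.

An \term{order} is a coherent sheaf of $\OO$-subalgebras of full rank. A maximal order $\Lambda$ of $D$ is the same as a collection of maximal orders $\Lambda_v\subset D_v$ which agrees with a fixed order for almost all $v$. If $v\notin\Delta$, the maximal orders of $D_v\cong M_2(\K_v)$ correspond to homothety classes of lattices in $\K_v^2$, and the normalizer of $\Lambda_v$ is $\K_v^\times\Lambda_v^\times$. If $v\in\Delta$, the unique maximal order is
\[
\Lambda_v=\OO_E\oplus\OO_E\,j,\qquad j^2=\pi,\quad jx=\bar xj,
\]
where $E/\K_v$ is the unramified quadratic extension and $\pi$ is a uniformizer. It contains all integral elements of $D_v$. Its normalizer is $D_v^\times$, in which $\K_v^\times\Lambda_v^\times$ has index 2.

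For a quadratic field extension $L/\K$, put $\chi_L(v)=1,-1,0$ when $v$ is split, inert, ramified. We allow the inseparable extension $\F_q(\sqrt t)$ for even $q$; it is ramified everywhere. The field $L$ embeds in $D$ if and only if no $v\in\Delta$ splits in $L$, and then any two embeddings are conjugate.

We use the mass formula in the following form. Put
\begin{equation}\label{eq:M}
M(\Delta)=\frac{\prod_{v\in\Delta}(q^{\deg v}-1)}{(q-1)(q^2-1)}.
\end{equation}

\begin{theorem}[{\cite{DVG,WY}}]\label{thm:mass}
Fix $v_0\in\Delta$, and let $R_0\subset\K$ be the ring of functions regular outside $v_0$. Let $\Lambda_1,\dots,\Lambda_h$ be the left orders of representatives of the right ideal classes of a maximal $R_0$-order in $D$. Then
\[
\sum_{i=1}^h\frac1{\#\Lambda_i^\times}=\frac{\#\Pic(R_0)}{q-1}\,M(\Delta).
\]
\end{theorem}

\subsection{Birational maps}
Call a surface a \term{Mori fiber surface} if it is a del Pezzo surface of Picard rank 1 or a relatively minimal standard conic bundle. Over a perfect field, every birational map between Mori fiber surfaces is a composite of isomorphisms and Sarkisov links \cite[\S2]{Isk96}. A link starting at a conic bundle is one of the following: an elementary transformation, a contraction to a del Pezzo surface of Picard rank 1, or the passage to a second conic bundle structure on the same surface. In the last two cases both extremal rays of the starting surface are $K$-negative, so that surface is del Pezzo.

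\begin{lemma}\label{lem:bir}
Let $X$ be a model of $\Delta$.
\begin{enumerate}
\item If $N(\Delta)=0$, then $X$ is not birational to a del Pezzo surface, and every Mori fiber surface birational to $X$ is a model of $\Delta$ up to an automorphism of $\PP^1$.
\item If $r=7$, then the last assertion of Theorem \ref{thm:count} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
An elementary transformation takes models to models. If $N(\Delta)=0$, no other link starts at a model. Since every del Pezzo surface contracts to a Mori fiber surface which is again del Pezzo, (1) follows.

Let $r=7$. By Theorem \ref{thm:isk} a model admits no contraction. On a del Pezzo model the Bertini involution sends $F$ to $-4K_X-F$, so it exchanges the two conic bundle structures. Hence every Mori fiber surface birational to $X$ is again a model up to an automorphism of $\PP^1$. A blow-up of a model has $K^2\le0$, so every del Pezzo surface $Y$ birational to $X$ underlies a model. There are $2\,\#H$ morphisms $Y\to\PP^1$ which make $Y$ a model. The orbits of $\Aut(Y)$ on them are the isomorphism classes of these models, and the stabilizers are the groups $\Aut(Y/\PP^1)$. Thus $Y$ contributes $2^{s-1}\cdot2\,\#H/\#\Aut(Y)$ to $N(\Delta)$.
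\end{proof}

\section{Classification of the models of a divisor}\label{sec:class}

\subsection{Models and maximal orders}
Let $\Lambda$ be a maximal order of $D$. The pairing $\trd(xy)$ identifies $D^0$ with the dual of $D/\K$. Let $W\subset D^0$ be the vector bundle dual to $\Lambda/\OO$. For $v\notin\Delta$ we have $W_v=\Lambda_v\cap D_v^0$, and $\nrd$ is the form $-x^2-yz$ on $W_v$. For $v\in\Delta$, choose $\theta\in\OO_E^\times$ of trace zero. Then $W_v=\OO_v\theta\oplus\OO_Ej^{-1}$, and
\begin{equation}\label{eq:local}
\pi\nrd(z\theta+xj^{-1})=\pi\Nm(\theta)z^2-\Nm(x).
\end{equation}
So $\nrd$ defines a quadratic form $Q\colon W\to\OO(\Delta)$. Let $X_\Lambda$ be its zero locus in the bundle of lines in $W$. The local equations show that $X_\Lambda$ is a model of $\Delta$ with generic fiber $C$.

The half-discriminant of $Q$ is a section of $(\det W)^{-2}\otimes\OO(3\Delta)$ with divisor $\Delta$. Hence $\deg W=r$, and adjunction gives
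\begin{equation}\label{eq:anticanonical}
\OO_{X_\Lambda}(1)\cong\OO(-K_{X_\Lambda}-2F),\qquad f_*\OO_{X_\Lambda}(1)\cong\Lambda/\OO.
\end{equation}

\begin{proposition}\label{prop:dictionary}
The map $\Lambda\mapsto X_\Lambda$ is a bijection from $G$-conjugacy classes of maximal orders to models of $\Delta$. Moreover $\Aut(X_\Lambda/\PP^1)=\Stab_G(\Lambda)$.
\end{proposition}

\begin{proof}
Let $X$ be a model, and identify its generic fiber with $C$. It suffices to show that this identification extends to an isomorphism $X\cong X_\Lambda$ for a unique $\Lambda$. This can be checked over each $\OO_v$.

If $v\notin\Delta$, then $X_{\OO_v}\cong\PP^1_{\OO_v}$. Such integral models of $C_{\K_v}$ are permuted transitively by $\PGL_2(\K_v)$, with stabilizers conjugate to the maximal compact subgroup $\PGL_2(\OO_v)$. The same holds for maximal orders, and our construction is equivariant. So it is a bijection.

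Let $v\in\Delta$. The relative anticanonical embedding presents $X_{\OO_v}$ as the zero locus of a primitive form $c\nrd$ on a lattice $W'\subset D_v^0$. The reduction of this form is an anisotropic binary form. Hence $W'$ is the orthogonal sum of a plane with anisotropic reduction and a line $\OO_ve$. As $X$ is regular, $c\nrd(e)$ has valuation 1. It follows that $W'=\{w: c\nrd(w)\in\OO_v\}$. The half-discriminant of $c\nrd$ has odd valuation, and this determines the parity of $v(c)$. So $W'$ is unique up to homothety, and is therefore homothetic to $W_v$.
\end{proof}

\subsection{Characterization of del Pezzo models}
Let $X=X_\Lambda$. Write $W=\OO(m_1)\oplus\OO(m_2)\oplus\OO(m_3)$ with $m_1\le m_2\le m_3$. Then $Q=\sum_{i\le j}a_{ij}x_ix_j$, where $a_{ij}$ is a binary form of degree $r-m_i-m_j$. Since $X$ has no section, $a_{33}\ne0$, and so $2m_3\le r=m_1+m_2+m_3$. This leaves the following \term{splitting types}.
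\[
\begin{array}{c|cccccc}
r&2&3&4&5&6&7\\\hline
\text{balanced}&(0,1,1)&(1,1,1)&(1,1,2)&(1,2,2)&(2,2,2)&(2,2,3)\\
\text{unbalanced}&&&(0,2,2)&&(1,2,3),\ (0,3,3)&(1,3,3)
\end{array}
\]
By \eqref{eq:anticanonical}, the class $-K_X-nF$ is effective if and only if $n\le2-m_1$.

\begin{definition}
Let $X$ be balanced. If $r=7$, let $\xi\in\PP^1(\F_q)$ be the zero of the linear form $a_{33}$. The base point $x_1=x_2=0$ of $|-K_X|$ lies over $\xi$. We call $X$ \term{special at $p$} if $\xi=p\in\Delta$. If $r=6$, then $X\subset\PP^1\times\PP^2$, and we call $X$ \term{special} if it contains $\PP^1\times P$ for a closed point $P\in\PP^2$ of degree 4. No model with $r\le5$ is called special.
\end{definition}

\begin{proposition}\label{prop:criterion}
\begin{enumerate}
\item A model is a weak del Pezzo surface if and only if its splitting type is not $(0,3,3)$ or $(1,3,3)$.
\item A model is a del Pezzo surface if and only if it is balanced and not special.
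\end{enumerate}
\end{proposition}

\begin{proof}
If $m_3\le2$, then $-K_X$ is globally generated. For the types $(2,2,3)$ and $(1,2,3)$, take $A\in|-K_X-(2-m_1)F|$. It contains no fiber and no section, so it is integral. As $-K_X\cdot A\ge0$, the class $-K_X=A+(2-m_1)F$ is nef. In general, the effective class $-K_X-(2-m_1)F$ has anticanonical degree $4-r+2m_1$. This is $\le0$ for all unbalanced types, and negative for $(0,3,3)$ and $(1,3,3)$. This proves (1), and shows that unbalanced models are not del Pezzo.

Let $X$ be balanced of degree $d=8-r$, and suppose that it is not del Pezzo. Then there is an integral curve $A\sim-\alpha K_X-\beta F$ with $K_X\cdot A=0$. Thus $\alpha\ge1$ and $\alpha d=2\beta$. By the Hodge index theorem and adjunction, the geometric components of $A$ are $(-2)$-curves. Their number $n$ divides $A\cdot F=2\alpha$. Hence
\[
-\alpha^2d=A^2\ge-2n\ge-4\alpha .
\]
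So $\alpha d\in\{2,4\}$, and if $\alpha d=4$ then $A$ consists of $2\alpha$ disjoint geometric sections. If $\alpha=1$, then $(d,\beta)$ is $(2,1)$ or $(4,2)$, which forces $X$ to be unbalanced. Three cases remain.

\emph{Case $(d,\alpha)=(1,4)$.} The eight sections form a basis of $K_X^\perp\subset\Pic(\overline X)\otimes\Q$, and Frobenius permutes them cyclically. Its characteristic polynomial on $K_X^\perp$ is therefore $u^8-1$. On the other hand, $\Pic(\overline X)\otimes\Q$ has a basis consisting of $K_X$, $F$ and the differences of the two components of each singular fiber. Frobenius permutes the $2\deg v$ components over $v\in\Delta$ cyclically. Hence
\[
u^8-1=(u-1)\prod_{v\in\Delta}(u^{\deg v}+1).
\]
Dividing by $u-1$ and setting $u=1$ gives $8=2^s$. As $s$ is even, this case does not occur.

\emph{Case $(d,\alpha)=(1,2)$.} Here $-2K_X-F$ is effective. Conversely, if this class is effective then $X$ is not del Pezzo, as its anticanonical degree is 0. We show that it is effective if and only if $X$ is special. There is an exact sequence
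\[
0\to\OO(-4)\xrightarrow{\ Q\ }\Sym^2(W^\vee)(3)\to f_*\OO_X(-2K_X-F)\to0,
\]
whose middle term is $\OO(-1)^3\oplus\OO(-2)^2\oplus\OO(-3)$. By Serre duality, $H^0(X,-2K_X-F)$ is dual to the cokernel of
\[
(a_{13},a_{23},a_{33})\colon H^0(\OO)^2\oplus H^0(\OO(1))\to H^0(\OO(2)).
\]
This cokernel is nonzero if and only if $a_{13}(\xi)=a_{23}(\xi)=0$, that is, if and only if the rational point $(0:0:1)$ of the fiber over $\xi$ is a singular point of that fiber. This happens exactly when $\xi\in\Delta$.

\emph{Case $(d,\alpha)=(2,2)$.} The anticanonical map is the projection $X\to\PP^2$. It contracts the four conjugate sections, so $X$ is special. Conversely, a special model contains a curve contracted by this map, so it is not del Pezzo.
\end{proof}

\begin{remark}
The first case shows that case (2a) of \cite[Proposition 4.6]{Tri} never occurs over a finite field.
\end{remark}

The special models of degree 2 can be listed directly. If $\Delta=p+p'+v+v'$ has shape $1^2\cdot2^2$, with $p,p'$ rational, let $J(\Delta)$ be the number of involutions in $\PGL_2(\F_q)$ which exchange $p$ with $p'$ and $v$ with $v'$. Such an involution is determined by the image of one geometric point of $v$, so $J(\Delta)\le2$. For all other shapes put $J(\Delta)=0$.

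\begin{lemma}\label{lem:special6}
If $r=6$, there are exactly $J(\Delta)$ special models, and each has exactly two automorphisms over $\PP^1$.
\end{lemma}

\begin{proof}
Let $X\supset\PP^1\times P$ be special. No three geometric points of $P$ are collinear, since the generic fiber is smooth. The conics through $P$ therefore form a pencil $\Pi$, and $X$ is the pullback of this pencil along a morphism $g\colon\PP^1\to\Pi$ of degree 2. The singular members of $\Pi$ form a rational point $u_1$ and a point $u_2$ of degree 2. Their components have fields of definition $\F_{q^2}$ and $\F_{q^4}$. So a pullback of degree 2 is smooth and relatively minimal if and only if $u_1$ and $u_2$ both split under $g$. In that case $\Delta=g^*(u_1+u_2)$, and the deck involution of $g$ is one of those counted by $J(\Delta)$.

A closed point $P$ of degree 4 in general position is unique up to $\PGL_3(\F_q)$. Its stabilizer is cyclic of order 4. This group maps onto the group of order 2 of automorphisms of $\Pi$ preserving $u_1$ and $u_2$. Each of the $J(\Delta)$ involutions comes from exactly two maps $g$ with $g^*(u_1+u_2)=\Delta$, and the stabilizer of $P$ exchanges them. Isomorphisms between special models are induced by $\PGL_3(\F_q)$, because the projection to $\PP^2$ is anticanonical. The lemma follows.
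\end{proof}

\subsection{Quadratic subfields and involutions}\label{sec:subfields}
The map $L\mapsto(L\cap\Lambda)/\OO$ is a bijection from quadratic subfields of $D$ to line subbundles of $\Lambda/\OO=\bigoplus\OO(-m_i)$. Every order of $L$ has the form $R=\OO+\OO_L(-\mathfrak c)$, where $\OO_L$ is the maximal order and the conductor $\mathfrak c$ is an effective divisor on $\PP^1$. If $L$ has constant field $\F_q$ and genus $g$, then $\deg(R/\OO)=-1-g-\deg\mathfrak c$. If moreover $g=0$, we call $L$ a \term{genus 0 extension}. For the constant extension $L_0=\F_{q^2}(t)$ we have $\deg(R/\OO)=-\deg\mathfrak c$.

For $r\in\{6,7\}$, an unbalanced bundle $\Lambda/\OO$ has exactly one line subbundle of degree $\ge-1$, and a balanced one has none. For $r=4$ the same holds for line subbundles of degree 0. If $r=7$, then $\Delta$ has a point of even degree, so $L_0$ does not embed in $D$. In that case $X_\Lambda$ is unbalanced if and only if $\Lambda$ contains the maximal order of a genus 0 subfield, and this subfield is then unique.

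Now let $r=7$ and $p\in\Delta(\F_q)$. Let $\delta$ be a sextic form with divisor $\Delta-p$. A \term{$p$-involution} of $\Lambda$ is the class in $G$ of an element $w$ which normalizes $\Lambda$ and satisfies $w^2\in\F_q^\times\cdot\delta(t,1)$.

\begin{lemma}\label{lem:involution}
A maximal order $\Lambda$ has at most one $p$-involution. It has one if and only if either $X_\Lambda$ is special at $p$, or $X_\Lambda$ is unbalanced and its genus $0$ subfield is ramified at $p$.
\end{lemma}

\begin{proof}
An element $w$ as above is not in $\K$, so it lies in $D^0$. For any nonzero $w\in D^0$, put $\mathcal N=\K w\cap W$, and let $Z$ be the zero divisor of $Q\colon\mathcal N^{2}\to\OO(\Delta)$. Then
\[
\deg Z=7-2\deg\mathcal N,\qquad Z\equiv\Delta+\dv(w^2)\pmod 2 .
\]
For $v\notin\Delta$, we have $v\notin Z$ if and only if a generator of $\mathcal N_v$ is a unit of $\Lambda_v$, that is, if and only if $w$ normalizes $\Lambda_v$. For $v\in\Delta$, the element $w$ always normalizes $\Lambda_v$, and $Z$ has multiplicity at most 1 at $v$ by \eqref{eq:local}. So $w$ normalizes $\Lambda$ if and only if $Z\le\Delta$, and its class is a $p$-involution if and only if $Z=p$. Hence $p$-involutions correspond to subbundles $\OO(3)\subset W$ on which $Q$ vanishes at $p$.

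For the type $(2,2,3)$ there is one subbundle $\OO(3)$, and $Q$ restricts to $a_{33}$ on it. This proves the lemma in the balanced case.

For the type $(1,3,3)$, the $p$-involutions correspond to the $\F_q$-points over $p$ of the curve
\[
A=\{a_{22}x_2^2+a_{23}x_2x_3+a_{33}x_3^2=0\}\subset\PP^1\times\PP^1 .
\]
This is the member of $|-K_X-F|$. It is integral and has bidegree $(1,2)$, so it is smooth. Let $L$ be the genus 0 subfield. The generic fiber of $\OO(3)^2\subset W$ is the orthogonal complement of $L$. This is an $L$-vector space of dimension 1, on which $\nrd$ is a multiple of the norm form of $L$. So $A$ has function field $L$. As $p$ does not split in $L$, the curve $A$ has one $\F_q$-point over $p$ if $p$ ramifies, and none otherwise.
\end{proof}

\section{Counting the del Pezzo models}\label{sec:count}

\subsection{Masses}
For a $G$-invariant function $\varphi$ on maximal orders, put
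\[
\langle\varphi\rangle=2^{s-1}\sum_{\Lambda\bmod G}\frac{\varphi(\Lambda)}{\#\Stab_G(\Lambda)}.
\]
The \term{mass} of a set of models is $\langle\varphi\rangle$ for its indicator function $\varphi$. By Proposition \ref{prop:dictionary}, $N(\Delta)$ is the mass of the del Pezzo models.

For an order $R$ in a quadratic extension $L/\K$, let $n_R(\Lambda)$ be the number of subfields $L'\subset D$ with $L'\cap\Lambda\cong R$ as $\OO$-algebras. Put
\[
\kappa(R)=\frac{\#\bigl(\Pic(R)/\Pic(\PP^1)\bigr)}{2\,[H^0(R)^\times:\F_q^\times]}.
\]
If $L$ has constant field $\F_q$, then $\OO(1)$ has degree 2 on $R$, and so $\kappa(R)=\#\Pic^0(R)$. For the inseparable extension this equals $q^{\deg\mathfrak c}$, where $\mathfrak c$ is the conductor. For $L_0$, we have $\kappa(R)=1/(2q+2)$ if $R$ is maximal, and $\kappa(R)=1/2$ if the conductor is a rational point.

Part (2) of the next proposition is Eichler's embedding formula. We include the proof because we need the inseparable case.

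\begin{proposition}\label{prop:eichler}
\begin{enumerate}
\item The mass of all models is $M(\Delta)$.
\item If the conductor of $R$ meets $\Delta$, then $n_R=0$. Otherwise
\[
\langle n_R\rangle=\frac{\kappa(R)}{\#\Aut(L/\K)}\prod_{v\in\Delta}\bigl(1-\chi_L(v)\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a maximal order $\Lambda$. Let $G_\A$ be the adelic group of $G$, in which $G$ is discrete and cocompact. Let $U=\prod U_v$ be the image of $\prod\Lambda_v^\times$, and put $\mathcal Y=G_\A/U$. The map $gU\mapsto g\Lambda g^{-1}$ from $\mathcal Y$ onto the set of maximal orders has fibers of size $2^s$. So
\begin{equation}\label{eq:oriented}
\langle\varphi\rangle=\frac12\sum_{y\in G\backslash\mathcal Y}\frac{\varphi(y)}{\#\Stab_G(y)} .
\end{equation}

(1) Give all local unit groups volume 1. For $\varphi=1$, the sum in \eqref{eq:oriented} is the volume of $G\backslash G_\A$. The factor $G_{v_0}$ is compact of volume 2. Hence $\langle1\rangle$ is the volume of $G\backslash G_{\A'}$, where $\A'$ is the ring of adeles away from $v_0$. The sum in Theorem \ref{thm:mass} is the volume of $D^\times\backslash D_{\A'}^\times$, and the center $\K^\times\backslash\A'^\times$ has volume $\#\Pic(R_0)/(q-1)$. The quotient of these volumes is $M(\Delta)$.

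(2) For $v\in\Delta$ the order $\Lambda_v$ contains all integral elements, which gives the first claim. If some $v\in\Delta$ splits in $L$, both sides of the formula vanish. Otherwise fix an embedding $L\subset D$ and put $T=L^\times/\K^\times$. Let $\mathcal Y(R)$ be the set of $y\in\mathcal Y$ whose order meets $L$ in $R$. The embeddings of $L$ form the $G$-set $G/T$, so \eqref{eq:oriented} gives
\[
\#\Aut(L/\K)\cdot\langle n_R\rangle=\frac12\sum_{y\in T\backslash\mathcal Y(R)}\frac1{\#\Stab_T(y)}.
\]
We determine the orbits of $T_v$ on the local factors of $\mathcal Y(R)$. For $v\notin\Delta$, the factor is the set of homothety classes of lattices in $L_v$ with multiplier ring $R_v$. These lattices are principal, because $R_v$ is generated by one element. So there is one orbit. For $v\in\Delta$, the factor is $G_v/U_v\cong\Z/2\Z$, and $T_v$ acts through the valuation of the norm. There are two orbits if $v$ is inert, and one if $v$ is ramified. In each case the stabilizer is the image of $R_v^\times$.

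Thus $\mathcal Y(R)$ is a union of $\prod_{v\in\Delta}(1-\chi_L(v))$ copies of $\A_L^\times/\A_\K^\times\prod R_v^\times$. On each copy, the orbits of $T$ are indexed by $\Pic(R)/\Pic(\PP^1)$. The stabilizers are $H^0(R)^\times/\F_q^\times$, since divisors of degree 0 on $\PP^1$ are principal.
\end{proof}

\subsection{Character sums}\label{sec:sums}
For a reduced effective divisor $\delta$ of positive even degree, put
\[
a(\delta)=\sum_{g}\chi(\Res(\delta,g))\quad(q\text{ odd}),\qquad
a(\delta)=\sum_{x\in\PP^1(\F_q)\setminus\delta}b(\delta,x)\quad(q\text{ even}).
\]
In the first sum, $g$ runs over the nonzero binary quadratic forms up to scalars.

If $q$ is odd, $\chi(\Res(\delta,g))$ is the value on $\dv(g)$ of the quadratic character of $\K(\sqrt\delta)$. So the numerator of the zeta function of the curve $z^2=\delta$, which has degree $\deg\delta-2$, is
\begin{equation}\label{eq:Lpoly}
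1+\Bigl(\sum_{y\in\PP^1(\F_q)}\chi(\delta(y))\Bigr)u+a(\delta)u^2+\cdots .
\end{equation}
If $q$ is even, write $\delta=g^2+t_0t_1e^2$ with binary forms $g$ and $e$, where $t=t_0/t_1$. Let $\mathfrak e(\delta)$ be the divisor of $e$. It has degree $\frac12\deg\delta-1$, and it is disjoint from $\delta$ because $\delta$ is reduced. The derivative of $\delta(t,1)$ is $e(t,1)^2$, and the coefficient of $t_0^{\deg\delta-1}t_1$ in $\delta$ is $e(1,0)^2$. Therefore
\begin{equation}\label{eq:e}
b(\delta,x)=q\iff x\in\mathfrak e(\delta).
\end{equation}
From \eqref{eq:Lpoly} and \eqref{eq:e} we obtain, for every $q$,
\begin{equation}\label{eq:small}
a(\delta)=b(\delta,x)=0\ \text{ if }\deg\delta=2,\qquad a(\delta)=q\ \text{ if }\deg\delta=4.
\end{equation}

Let $c_4$ be the sum of $\mu(\delta)$ over the effective divisors $\delta\le\Delta$ of degree 4. For $x\in\PP^1(\F_q)$ put
\begin{equation}\label{eq:eta}
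\eta_x=\sum_{\substack{0\le\delta\le\Delta,\ x\notin\delta\\ \deg\delta\text{ even}}}\mu(\delta)=\frac12\prod_{v\in\Delta,\ v\ne x}\bigl(1-(-1)^{\deg v}\bigr).
\end{equation}
This vanishes if $\Delta$ has a point of even degree, and in particular if $r=7$. Let $\Gamma$ be the sum of $\langle n_{\OO_L}\rangle$ over the isomorphism classes of genus 0 extensions $L/\K$. Let $\Gamma_p$ be the part of this sum with $L$ ramified at $p$.

\begin{lemma}\label{lem:gamma}
We have
\[
\Gamma=q^2+q+1+c_4q+\sum_{\delta\le\Delta,\ \deg\delta=6}\mu(\delta)a(\delta)-\sum_{x\in\PP^1(\F_q)}\eta_x .
\]
If $r=7$ and $p\in\Delta(\F_q)$, then
\[
\Gamma_p=q+1-b(\Delta-p,p)+\sum_{\delta\le\Delta-p,\ \deg\delta=4}\mu(\delta)b(\delta,p).
\]
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop:eichler}, with $\kappa(\OO_L)=1$. Note that $\mu(\Delta-p)=-1$.

Let $q$ be odd. For a binary quadratic form $g$, let $\chi_v(g)$ be the quadratic character of the residue field of $v$, evaluated at $g(v)$. Consider
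\[
S=\frac1{q-1}\sum_{g\ne0}\ \prod_{v\in\Delta}\bigl(1-\chi_v(g)\bigr).
\]
Each genus 0 extension is $\K(\sqrt g)$ for exactly $(q-1)/2$ squarefree forms $g$. So the squarefree forms contribute $\Gamma$. The forms with a double zero at $x$ contribute $\eta_x$. Now expand the product as $\sum_{\delta\le\Delta}\mu(\delta)\chi(\Res(\delta,g))$. The terms of odd degree cancel when $g$ is scaled by a non-square. The term $\delta=0$ gives $q^2+q+1$, and every other term of even degree gives $\mu(\delta)a(\delta)$. With \eqref{eq:small} this proves the first formula.

For the second formula, restrict $S$ to the forms with divisor $p+y$, where $y\in\PP^1(\F_q)$. For such a form and $\delta$ of even degree, $\chi(\Res(\delta,g))=\chi(\delta(p)\delta(y))$. So $\delta=0$ gives $q+1$, divisors containing $p$ give 0, and every other $\delta$ of even degree gives $\mu(\delta)b(\delta,p)$.

Let $q$ be even. The inseparable extension contributes 1 to $\Gamma$ and to $\Gamma_p$. A separable genus 0 extension is ramified at a single point $x$, which is rational. It has a unique equation
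\[
z^2+z=\alpha t_x+\beta,\qquad\alpha\in\F_q^\times,\quad\beta\in\F_q/\{c^2+c\}.
\]
Let $\psi(c)=(-1)^{\operatorname{Tr}_{\F_q/\F_2}(c)}$. For $v\ne x$ we have $\chi_L(v)=\psi(\alpha\tau_x(v)+\beta\deg v)$. Expand the product and sum over $\beta$. The separable extensions ramified at $x$ then contribute
\[
\sum_{\substack{0\le\delta\le\Delta,\ x\notin\delta\\ \deg\delta\text{ even}}}\mu(\delta)\sum_{\alpha\ne0}\psi(\alpha\tau_x(\delta))
=q-\eta_x+\sum_{\substack{0<\delta\le\Delta,\ x\notin\delta\\ \deg\delta\text{ even}}}\mu(\delta)b(\delta,x).
\]
Summing over $x$, or taking $x=p$, and using \eqref{eq:small} gives the two formulas.
\end{proof}

\begin{lemma}\label{lem:Ip}
Let $r=7$ and $p\in\Delta(\F_q)$. The mass of the models whose order has a $p$-involution is
\[
I_p=q^2+1+a(\Delta-p)-(q+1)\,b(\Delta-p,p).
\]
\end{lemma}

\begin{proof}
Put $\delta=\Delta-p$, and let $w\in D$ satisfy $w^2=c\,\delta(t,1)$ with $c\in\F_q^\times$. The class of $w$ in $G$ is determined by the subfield $\K(w)$. Consider the order $R_w=\OO\oplus\OO(-3\infty)w$. At $v\notin\Delta$, a local generator of $\OO(-3\infty)w$ has unit norm, so it normalizes $\Lambda_v$ if and only if it lies in $\Lambda_v$. At $v\in\Delta$ both conditions always hold. Hence $w$ normalizes $\Lambda$ if and only if $R_w\subset\Lambda$. By the uniqueness in Lemma \ref{lem:involution}, $I_p$ is the sum of $\langle n_R\rangle$ over the fields $\K(\sqrt{c\delta})$ and over their orders $R\supset R_w$.

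If $q$ is odd, there are two such fields, and $R_w$ is maximal. The point $p$ splits in one of them, which contributes 0. In the other $\chi(c\delta(p))=-1$, and the contribution is the class number of the genus 2 curve $z^2=c\delta$. By \eqref{eq:Lpoly} and the functional equation, this class number is
\[
1+q^2+(1+q)\sum_y\chi(c\delta(y))+a(\delta)=1+q^2-(1+q)b(\delta,p)+a(\delta).
\]

If $q$ is even, the only field is $\F_q(\sqrt t)$, and $\sqrt\delta=g+e\sqrt{t_0t_1}$. So $R_w$ has conductor $\mathfrak e=\mathfrak e(\delta)$, of degree 2. Therefore $I_p=\sum q^{\deg\mathfrak c}$, summed over the effective divisors $\mathfrak c\le\mathfrak e$ with $p\notin\mathfrak c$. By \eqref{eq:e}, this is $1+a(\delta)+q^2$ if $p\notin\mathfrak e$, and $1+a(\delta)-q$ if $p\in\mathfrak e$. Both agree with the stated formula.
\end{proof}

\subsection{The number of del Pezzo models}

\begin{proof}[Proof of Theorem \ref{thm:count}]
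By \S\ref{sec:subfields} and Lemma \ref{lem:gamma}, the unbalanced models have mass
\begin{equation}\label{eq:gamma7}
\Gamma=q^2+q+1+c_4q-\sum_{p\in\Delta(\F_q)}a(\Delta-p).
\end{equation}
By Lemmas \ref{lem:involution}, \ref{lem:gamma} and \ref{lem:Ip}, the models which are special at $p$ have mass
\[
I_p-\Gamma_p=q^2-q+a(\Delta-p)-q\,b(\Delta-p,p)-\sum_{\delta\le\Delta-p,\ \deg\delta=4}\mu(\delta)b(\delta,p).
\]
A model is special at no more than one point. So Proposition \ref{prop:criterion} gives
\[
N(\Delta)=M(\Delta)-\Gamma-\sum_{p\in\Delta(\F_q)}(I_p-\Gamma_p).
\]
The terms $a(\Delta-p)$ cancel, and we obtain \eqref{eq:count} with
\[
P(q)=M(\Delta)-(q^2+q+1)-c_4q-\#\Delta(\F_q)\cdot(q^2-q).
\]
These are the polynomials in Table \ref{tab:deg1}. The last assertion is Lemma \ref{lem:bir}(2).
\end{proof}

\begin{theorem}\label{thm:count2}
If $r\in\{2,3,5\}$, every model is a del Pezzo surface. If $r=4$, then $N(\Delta)$ equals $q-3$, $q$, $q+1$ for the shapes $1^4$, $1\cdot3$, $2^2$ respectively. If $r=6$, then
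\[
N(\Delta)=P(q)-a(\Delta)-4J(\Delta),
\]
where $P(q)$ is given by
\[
\begin{array}{c|l||c|l}
\text{Shape}&P(q)&\text{Shape}&P(q)\\\hline
1^6&q^3-6q^2+11q&1\cdot5&q^3-q^2+q\\
1^3\cdot3&q^3-3q^2+2q&2\cdot4&q^3+q\\
1^2\cdot2^2&q^3-2q^2-q&3^2&q^3+2q
\end{array}
\]
\end{theorem}

\begin{proof}
The first claim follows from Proposition \ref{prop:criterion}. Put $\varepsilon=2^{s-2}$ if all points of $\Delta$ have odd degree, and $\varepsilon=0$ otherwise. By Proposition \ref{prop:eichler}, the maximal order of $L_0$ has $\langle n_R\rangle=\varepsilon/(q+1)$. The order of $L_0$ whose conductor is a rational point $x\notin\Delta$ has $\langle n_R\rangle=\varepsilon$. For $r=4$, \S\ref{sec:subfields} now gives $N(\Delta)=M(\Delta)-\varepsilon/(q+1)$, which yields the stated values.

Let $r=6$. By \eqref{eq:eta} we have $\eta_x=2\varepsilon$ for $x\notin\Delta$, and $\eta_x=\varepsilon$ for $x\in\Delta$. By \S\ref{sec:subfields} and Lemma \ref{lem:gamma}, the unbalanced models have mass
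\[
\Gamma+\frac{\varepsilon}{q+1}+\sum_{x\notin\Delta}\varepsilon
=q^2+q+1+c_4q+a(\Delta)-\varepsilon(q+1)+\frac{\varepsilon}{q+1}.
\]
The special models have mass $4J(\Delta)$ by Lemma \ref{lem:special6}. We subtract both masses from $M(\Delta)$. The values of $c_4$ are $15,3,-1$ for the shapes in the left column and $0,-1,0$ for those in the right column.
\end{proof}

\section{Existence of del Pezzo models over finite fields}\label{sec:exist}

\subsection{Degree 1}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every model is a minimal surface by Theorem \ref{thm:isk}, so we must decide when \eqref{eq:count} is positive. For the types 6 and 7 we have $N(\Delta)=P(q)>0$. Note that divisors of type 1 exist only for $q\ge4$, and divisors of type 3 only for $q\ge3$.

\emph{Odd $q$.} The number $b(\delta,p)$ is 1 plus a sum of $q-\#\delta(\F_q)$ signs. Bounding each term of \eqref{eq:count} in this way gives
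\[
\begin{array}{c|l}
\text{Type}&\text{Lower bound for }N(\Delta)\\\hline
1&P(q)+5(q+1)(5-q)-30(q-1)=(q-5)(q^3+q^2-5)+30\\
2&P(q)+2(q+1)(2-q)=q^4-q^3-5q^2+q+4\\
3&P(q)+(q+3)(1-q)=q^4-5q^2-5q+3\\
4&P(q)+3q(3-q)-3(q+1)=(q-3)(q^3+q^2-2q+1)\\
5&P(q)+q(1-q)=q^4-2q^2+q
\end{array}
\]
These bounds are positive, except for type 4 and $q=3$, where the bound is 0. For type 4 we used $b(\delta,p)\le q+1$ for the point $\delta$ of degree 4. The Hasse bound gives $b(\delta,p)\le2\sqrt q<q+1$, so $N(\Delta)>0$ in this case too.

\emph{Even $q$.} All numbers $b(\delta,p)$ are non-negative. A divisor $\delta$ of degree 4 satisfies $\sum_pb(\delta,p)\le a(\delta)=q$. Among those occurring in \eqref{eq:count}, the number with $\mu(\delta)=-1$ is ten for type 1, one for type 4, and zero otherwise. Hence $N(\Delta)\ge P(q)-10q$ for type 1, $N(\Delta)\ge P(q)-q$ for type 4, and $N(\Delta)\ge P(q)$ for the other types. These bounds are positive outside the three cases of the theorem.

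\emph{The three exceptions.} In each case, $\Delta$ is equivalent under $\PGL_2(\F_q)$ to the divisor in row (d), (e) or (f) of Table \ref{tab:six}. Indeed, over $\F_2$ the map $t\mapsto1/t$ exchanges the two irreducible cubics, and together with $t\mapsto t+1$ it permutes the three irreducible quartics transitively. Over any $\F_q$, the points of degree 2 form a single orbit.

In row (d) we have $P(2)=-6$. For $p=\infty$, the sextic and the quartic in \eqref{eq:count} are $t^6+t^5+t$ and $t^4+t^2+t$, and the corresponding values of $b$ are 0 and 2. For $p=0$ they are, after dehomogenizing, $t^5+t^4+1$ and $t^3+t+1$, and the values of $b$ are 2 and 0. So $N(\Delta)=-6+2+4=0$. Both sextics have $a=2$, so \eqref{eq:gamma7} gives $\Gamma=5<7=M(\Delta)$.

In row (e) all rational points of $\PP^1$ lie in $\Delta$. So every balanced model is special, and $N(\Delta)=0$. The sextic $\Delta-0$ is $t^5+t^4+t^2+1$ and has $a=2$. Hence $\Gamma\le3<5=M(\Delta)$.

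In row (f) we have $P(4)=20$. Move $p$ to $\infty$. The four other rational points have sum 0, and the point of degree 2 has trace $\tau\ne0$. So $b(\Delta-p,p)=0$, and the four rational points contribute $4$. Exactly two of the six pairs of rational points have sum $\tau$, and each contributes $-4$. So $N(\Delta)=20+5(4-8)=0$. Moreover $\Gamma\le1<81=M(\Delta)$.

In all three cases $\Gamma<M(\Delta)$. Hence there is a balanced model, and it is a weak del Pezzo surface by Proposition \ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:types}]
Admissible divisors of type 1 exist exactly for $q\ge4$, those of type 3 exactly for $q\ge3$, and those of the other types for all $q$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{example}\label{ex:F3}
We give a surface of type 3 over $\F_3$. Let $S$ be the double cover of $\PP^1_t\times\PP^1_{(x:y)}$ defined by
\[
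z^2=\alpha x^2+2\beta xy+\gamma y^2,\qquad \alpha=t^3+2t+2,\quad\beta=t^2+t+2,\quad\gamma=t^4+2t^2+2t+2,
\]
with branch curve of bidegree $(4,2)$. We have $\beta^2-\alpha\gamma=-t(t^2+1)(t^4+1)$. This is squarefree as a form of degree 8, so $S$ is smooth. With $i^2=-1$, its finite zeros are $0$, $i$, $1+i$, $-1-i$ and their conjugates. There $\alpha$ takes the values $2$, $2+i$, $2+i$, $2-i$, which are non-squares in the residue fields. The fiber over $\infty$ is $z^2=y^2$. Contracting one of its components gives a model $X$ of a divisor of shape $1\cdot2^3$.

The projection to $(x:y)$ is the anticanonical fibration of $S$, and the contracted curve is a section of it. So $X$ is del Pezzo if all geometric fibers of this projection are irreducible. The fiber over $(1:0)$ is $z^2=\alpha$. The fiber over $(x:1)$ is reducible only if $\alpha x^2+2\beta x+\gamma$ is a square in $\overline\F_3[t]$. Comparing coefficients, it must then be the square of $t^2-x^2t+x^4+x+1$, and this requires
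\[
x^6+x^3+2x^2+x+1=0=x^8+2x^5+2x^4+2x^2+x+2.
\]
The Euclidean algorithm gives the remainders $x^5+2x^3+x^2+x+2$, $x^4+x^2+2x+1$, $x^3+2x^2+2$, $2x^2+2$, $2x$ and $2$. So the two polynomials are coprime, and $X$ is a del Pezzo surface.
\end{example}

\subsection{Higher degree}

\begin{theorem}\label{thm:finite}
Every admissible divisor $\Delta$ of degree at most $7$ on $\PP^1_{\F_q}$ has a weak del Pezzo model. It has a del Pezzo model if and only if it is not equivalent under $\PGL_2(\F_q)$ to a divisor in Table \ref{tab:six}.
\end{theorem}

\begin{proof}
The case $r=7$ was done above. For $r\le5$, Theorem \ref{thm:count2} shows that $N(\Delta)=0$ only in row (a), and all models are weak del Pezzo surfaces by Proposition \ref{prop:criterion}.

Let $r=6$. Recall that $J(\Delta)\le2$, and that $J(\Delta)=0$ unless the shape is $1^2\cdot2^2$. The shape $1^6$ requires $q\ge5$, and the shape $1^2\cdot2^2$ requires $q\ge3$.

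If $q$ is even, then $0\le a(\Delta)\le2q$ by \eqref{eq:e}. Theorem \ref{thm:count2} then gives $N(\Delta)>0$, except for $q=2$ and the shape $1^3\cdot3$. There $P(2)=0$, so $N(\Delta)=0$. This is row (b).

If $q$ is odd, the Weil bound for \eqref{eq:Lpoly} gives $a(\Delta)\le6q$. This proves $N(\Delta)>0$, except for the shape $1^6$ with $q=5$ and the shapes $1^3\cdot3$ and $1^2\cdot2^2$ with $q=3$. By definition, $a(\Delta)$ is a sum of signs indexed by the effective divisors of degree 2 disjoint from $\Delta$. In the first two of these cases this gives $a(\Delta)\le10<30=P(5)$ and $a(\Delta)\le4<6=P(3)$.

It remains to treat $q=3$ and the shape $1^2\cdot2^2$, where $P(3)=6$. There are three points of degree 2. We may assume that the one outside $\Delta$ is $t^2+1$, so that $v+v'$ is $t^4+1=(t^2+t+2)(t^2+2t+2)$. The map $t\mapsto(1+t)/(1-t)$ fixes $t^2+1$ and permutes $0,1,\infty,-1$ cyclically. So we may assume that the rational points of $\Delta$ are $\{0,\infty\}$ or $\{1,\infty\}$. Let $x,x'$ be the other two rational points. The signs in $a(\Delta)$ are indexed by $2x$, $2x'$, $x+x'$ and $t^2+1$.

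For $\{0,\infty\}$ these signs are $1,1,-1,1$, so $a(\Delta)=2$. Of the involutions $t\mapsto\pm1/t$, only $t\mapsto1/t$ exchanges $v$ and $v'$. So $N(\Delta)=6-2-4=0$, which is row (c). For $\{1,\infty\}$ the signs are $1,1,1,-1$. Neither of the involutions $t\mapsto1\pm1/(t-1)$ exchanges $v$ and $v'$. So $N(\Delta)=4$.

Finally we find weak del Pezzo models in rows (b) and (c). In row (b), the inseparable extension gives $\Gamma\ge1$, so there is a model of splitting type $(1,2,3)$. In row (c), $L_0$ does not embed in $D$, so no model has splitting type $(0,3,3)$. Proposition \ref{prop:criterion} applies in both cases.
\end{proof}

\section{Extension of the results to arbitrary fields}\label{sec:infinite}

Over an infinite field, a conic bundle need not have a rational point. We therefore perform elementary transformations along a finite subscheme of large degree.

\begin{lemma}\label{lem:general}
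Let $S\to\PP^1$ be a Hirzebruch surface of invariant $0$ or $1$ over an algebraically closed field. Fix $r\le7$ distinct fibers. Then one can choose a point on each of them so that the blow-up of $S$ in these points is a del Pezzo surface.
\end{lemma}

\begin{proof}
We choose the points one at a time. The blow-up of a del Pezzo surface of degree at least 3 in a point on no $(-1)$-curve is again del Pezzo. In degree 2, the point must also avoid the ramification divisor of the anticanonical map \cite[Corollary 14]{STVA}. The next fiber is an integral curve of self-intersection 0, so it is not one of the finitely many $(-1)$-curves. In degree 2 it is not contained in the ramification divisor either. Indeed, the Geiser involution fixes that divisor pointwise, but it sends $F$ to $-2K-F\ne F$.
\end{proof}

\begin{theorem}\label{thm:infinite}
Let $f\colon X\to B$ be a standard conic bundle over an infinite field $k$, with $K_X^2\ge1$. Then a sequence of elementary transformations over $k$, centered on smooth fibers, turns $X$ into a del Pezzo surface of the same degree and with the same singular fibers.
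\end{theorem}

\begin{proof}
Over $\overline k$, contract one component of each singular fiber. This presents $\overline X$ as the blow-up of the bundle of lines $\PP(\mathcal E)$, with $\mathcal E=\OO\oplus\OO(n_0)$ and $n_0\ge0$, in $r\le7$ points lying over distinct points $t_1,\dots,t_r$. Replace the first summand by the graph of a general section of $\OO(n_0)$. The marked points then have the form $(\lambda_i:1)$ in local trivializations.

Embed $X$ in a projective space over $k$ with degree $n\ge n_0+12$. Take a general hyperplane section, which is a smooth curve finite over $B$, and let $\Sigma$ be a general hyperplane section of that curve. By Bertini's theorem, $\Sigma$ is \'etale of degree $n$ and avoids the singular fibers. Pairs of distinct points of the curve in a common fiber form a family of dimension at most 1, and each pair imposes two conditions on a hyperplane. So $f$ maps $\Sigma$ isomorphically onto an \'etale subscheme $Z\subset B$.

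The smooth conic $X_Z\to Z$ has the section $\Sigma$, so it is isomorphic to $\PP^1_Z$. Its Weil restriction $T$ to $k$ contains $\A^n_k$ as a dense open subset. Hence $T(k)$ is Zariski dense. A geometric point of $T$ is a choice of one point in each of the $n$ geometric fibers over $Z$. The elementary transforms of $\overline X$ at these choices form a smooth projective family over $T_{\overline k}$, in which being del Pezzo is an open condition. A $k$-point of $T$ gives a transformation defined over $k$. So it suffices to find one del Pezzo member over $\overline k$.

Write $n=n_1+n_2$ with $n_2-n_0-n_1\in\{0,1\}$, so that $n_2-n_0\ge6$. Factor the equation of $Z$ as $z_1z_2$ with $\deg z_i=n_i$. For a binary form $u$ of degree $n_2-n_0$, consider
\[
\begin{pmatrix}z_1&u\\0&z_2\end{pmatrix}\colon\ \mathcal E'=\OO(-n_1)\oplus\OO(n_0-n_2)\longrightarrow\mathcal E .
\]
Its determinant has simple zeros along $Z$ and no other zeros. So it exhibits $\PP(\mathcal E')$ as the elementary transform of $\PP(\mathcal E)$ at a point of $T(\overline k)$. The surface $\PP(\mathcal E')$ has invariant 0 or 1, and the marked points become
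\[
\bigl(\lambda_iz_2(t_i)-u(t_i):z_1(t_i)\bigr).
\]
Since $\deg u\ge6$, the values $u(t_i)$ can be prescribed freely. We therefore obtain a dense open set of $r$-tuples of points on the fibers over $t_1,\dots,t_r$. By Lemma \ref{lem:general} and openness, one of them gives a del Pezzo surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Contractions increase $K_X^2$. By Theorem \ref{thm:isk} we may therefore assume that $X$ is a relatively minimal standard conic bundle with $r\le7$ singular geometric fibers. If $k$ is infinite, Theorem \ref{thm:infinite} applies.

Let $k$ be finite. If $r=0$, the generic fiber has points over all completions of $\K$, hence over $\K$, and so $X$ is birational to $\PP^2$. If $r>0$, then $X$ is a model of an admissible divisor $\Delta$, and it is birational to every other model of $\Delta$. Theorem \ref{thm:finite} provides a weak del Pezzo model in all cases, and a del Pezzo model unless $\Delta$ is equivalent to a divisor in Table \ref{tab:six}.

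For the divisors in Table \ref{tab:six} we have $N(\Delta)=0$. By Lemma \ref{lem:bir}(1), their models are not birational to any del Pezzo surface, and the shape of $\Delta$ is a birational invariant of these models. Rows with the same field have different shapes, so the six classes are distinct.
\end{proof}

\end{document}
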